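\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Density results for diagonal quartic surfaces containing a line}
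\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Luijk conjectured that the K3 surface $x^4-y^4=c(z^4-w^4)$ has a Zariski dense set of rational points for every nonzero rational number $c$. Using the recent $2$-converse theorem for elliptic curves, we prove this for almost all integers $c$ and for almost all rational numbers $c$, saving more than any power of the logarithm in the number of exceptions. We also show that the whole conjecture follows from the finiteness of Tate--Shafarevich groups, with no hypothesis of Schinzel or Chowla type.
\end{abstract}

\maketitle

\section{Introduction}

The usual way to show that a K3 surface has many rational points is to start from a few of them and to spread these out, using automorphisms or elliptic fibrations. In this article we treat a classical family for which, in general, no suitable starting point is known.

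For $c\in\Q^*$, let $Z_c\subset\P^3_\Q$ be the surface
\[
x^4-y^4=c(z^4-w^4).
\]
Up to isomorphism, these are the smooth diagonal quartic surfaces that contain a line defined over $\Q$. We call $c$ \emph{good} if $Z_c(\Q)$ is Zariski dense in $Z_c$ and dense in $Z_c(\R)$. By a theorem of Logan, McKinnon and van Luijk~\cite{lmvl}, recalled in Section~\ref{sec:curves}, the first condition implies the second. So the conjecture of \cite[Conjecture~2.5]{vluijk} can be stated as follows.

\begin{conjecture}[van Luijk]\label{conj}
Every $c\in\Q^*$ is good.
\end{conjecture}

For integers $c$ this amounts to the old problem of solving $x^4+cw^4=y^4+cz^4$ non-trivially, which Euler did for $c=1$. Solutions have been found by computer for small $c$, and by G\'erardin, Piezas, Choudhry and others when $c$ is a value of one of various polynomials of degree at least $2$; see~\cite{choudhry}. We know of no earlier proof that the good $c$ have positive density. Bright, Logan and van Luijk~\cite[Section~4.3]{blvl} used their finiteness theorems for K3 surfaces to explain part of the difficulty. They showed that $\Aut Z_c$ is finite unless $|c|$ is a square or twice a square. For the remaining $c$, therefore, no elliptic fibration of $Z_c$ over $\Q$ has a section of infinite order.

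We prove two theorems. The height of a fraction $a/b$ in lowest terms is $\max(|a|,|b|)$.

\begin{theorem}\label{thm:almost}
There is a constant $\eta>0$ such that the following hold for $H\ge2$.
\begin{enumerate}
\item All but $O\bigl(H\exp(-(\log H)^\eta)\bigr)$ of the integers $c$ with $0<|c|\le H$ are good.
\item All but $O\bigl(H^2\exp(-(\log H)^\eta)\bigr)$ of the $c\in\Q^*$ of height at most $H$ are good.
\end{enumerate}
\end{theorem}

In particular, almost every $Z_c$ has a dense set of rational points although its automorphism group is finite. The bound is also strong enough to show that almost all primes are good.

\begin{theorem}\label{thm:all}
For every $c\in\Q^*$, the surface $Z_c$ contains infinitely many elliptic curves over $\Q$ with root number $-1$. If the $2$-primary part of the Tate--Shafarevich group of one of them is finite, then $c$ is good. Thus the finiteness of Tate--Shafarevich groups of elliptic curves over $\Q$ implies Conjecture~\ref{conj}.
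\end{theorem}

We do not prove Conjecture~\ref{conj} unconditionally for every $c$. The proof of Theorem~\ref{thm:almost} uses the following recent result, which is at present available as a preprint. It enters only in Corollary~\ref{cor:rank}, and is not needed for Theorem~\ref{thm:all}.

\begin{theorem}[{\cite[Theorem~1.1]{openai}}]\label{thm:converse}
Let $E$ be an elliptic curve over $\Q$ with a rational point of order $2$. If the $2^\infty$-Selmer group of $E$ has corank $1$, then $E(\Q)$ has rank $1$.
\end{theorem}

The idea of choosing a fibre with nearly prime discriminant, and shrinking its Selmer group with auxiliary primes, is due to Swinnerton-Dyer; see~\cite{ctssd}. He applied it to diagonal quartic surfaces in~\cite{sd}, assuming both Schinzel's hypothesis and the finiteness of Tate--Shafarevich groups. Colliot-Th\'el\`ene and Skorobogatov~\cite{cts} use converse theorems as a substitute for the second assumption, and Skorobogatov and Sofos~\cite{ss} use averaging as a substitute for the first. Here the only coefficient available for averaging is $c$, and the auxiliary primes depend on $c$ and are unbounded in number. We deal with this using Leng's bounds for the Gowers norms of the primes~\cite{leng}, following the approach to polynomial patterns of Matthiesen, Ter\"av\"ainen and Wang~\cite{mtw}.

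The general results on the variation of root numbers in an elliptic fibration, due to Helfgott~\cite{helfgott} and Desjardins~\cite{desjardins}, need Chowla's conjecture for the binary form that describes the multiplicative fibres. In our fibrations this form has two quartic factors. To prove Theorem~\ref{thm:all} we use two families of elliptic curves on $Z_c$ having the \emph{same} quartic factors, so that the unknown sign cancels from the product of the two root numbers.

Section~\ref{sec:curves} introduces the two families, and Section~\ref{sec:root} proves Theorem~\ref{thm:all}. In Section~\ref{sec:descent} we give a criterion for a curve in the first family to have rank $1$. Sections~\ref{sec:primes} and~\ref{sec:almost} show that the criterion can almost always be met.

\section{Lemmas on elliptic curves}\label{sec:curves}

Logan, McKinnon and van Luijk \cite[Theorem~1.1]{lmvl} consider a diagonal quartic surface over $\Q$ for which the product of the coefficients is a nonzero square. They prove that, if there is a rational point lying on none of the $48$ lines and on no coordinate plane, then the rational points are dense in both the Zariski and the real topology. This applies to $Z_c$, whose coordinate plane sections are smooth of genus $3$. We obtain the following.

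\begin{lemma}\label{lem:lmvl}
If $Z_c$ contains a curve of genus $1$ with infinitely many rational points, then $c$ is good. \qed
\end{lemma}

\begin{defn}
A pair $(A,B)$ of coprime positive integers is \emph{normalized} if $120\mid A$.
\end{defn}

Multiplying $c$ by $-1$ or by a fourth power does not change the isomorphism class of $Z_c$. So every $Z_c$ is isomorphic to $Z_{A/B}$ for some normalized pair.

Given positive integers $A,B,u,v$ with $Au^4\ne Bv^4$, put
\[
\alpha=Au^4,\qquad \beta=Bv^4,\qquad P=\beta+\alpha,\qquad Q=\beta-\alpha,
\]
and define elliptic curves
\begin{align*}
E&\colon\ Y^2=X(X+P^2)(X+Q^2),\\
E'&\colon\ Y^2=X^3-3\alpha^2\beta^2X-\alpha^2\beta^2(\alpha^2+\beta^2).
\end{align*}
Their discriminants are $256\alpha^2\beta^2P^4Q^4$ and $-432\alpha^4\beta^4P^2Q^2$, respectively.

\begin{lemma}\label{lem:curves}
The surface $Z_{A/B}$ contains an elliptic curve isogenous to $E$ and an elliptic curve isomorphic to $E'$. Different values of $v/u$ give different curves on $Z_{A/B}$.
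\end{lemma}

\begin{proof}
Consider the intersection of two quadrics
\[
2Bu^2v^2x^2=Pz^2+Qw^2,\qquad 2Bu^2v^2y^2=Qz^2+Pw^2.
\]
Multiplying the sum of these equations by their difference shows that it lies on $Z_{A/B}$. It is smooth because $PQ(P^2-Q^2)\ne0$, and it contains the point $(v:v:u:u)$. The formulae
\[
X=PQz^2/w^2,\qquad Y=2Bu^2v^2PQ\,xyz/w^3
\]
define a non-constant map from it to $E$.

Next, the plane cubic $\beta(\xi^3+\xi)=\alpha(\zeta^3+\zeta)$ is smooth, and it is embedded in $Z_{A/B}$ by
\[
(x:y:z:w)=\bigl(v(\xi+1):v(\xi-1):u(\zeta+1):u(\zeta-1)\bigr).
\]
The polynomial $\alpha^2(X+\beta^2)^3-\beta^2(X+\alpha^2)^3$ is $\alpha^2-\beta^2$ times the cubic defining $E'$. Hence
\[
\xi=\alpha(X+\beta^2)/Y,\qquad \zeta=\beta(X+\alpha^2)/Y
\]
maps $E'$ to this plane cubic. The map is birational, since $\zeta/\xi$ determines $X$.

Finally, we have $(x^2+y^2)/(z^2+w^2)=v^2/u^2$ on the first curve and $(x-y)/(z-w)=v/u$ on the second.
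\end{proof}

\section{Root numbers}\label{sec:root}

Fix a normalized pair $(A,B)$. Write $W$ for the global root number and $W_p$ for the local one. Local root numbers are locally constant in the coefficients of a Weierstrass equation \cite[Proposition~3.3]{dd}. So there is a power $m>1$ of $AB$ such that, for each $p\mid AB$, the signs $W_p(E)$ and $W_p(E')$ are the same for all $u\equiv v\equiv1\pmod m$. For such $u,v$ the integer $uvPQ$ is coprime to $AB$, and in particular it is nonzero.

\begin{proposition}\label{prop:root}
There is a sign $W_0$, depending only on $A$ and $B$, such that
\[
W(E)W(E')=W_0\,\sgn(Q)\,\mu(u)\mu(v)
\]
whenever $u\equiv v\equiv 1\pmod m$ and $uvPQ$ is squarefree.
\end{proposition}

\begin{proof}
Let $W_0$ be the contribution of the real place and the primes dividing $AB$. The other bad primes divide $uvPQ$ and are at least $7$. At such primes the local root number is $-1$ for split multiplicative reduction, $+1$ for non-split multiplicative reduction, and $\leg{-3}{p}$ for type $\mathit{IV}$; see \cite[Propositions~2 and~3]{rohrlich}.

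If $p\mid PQ$, then $p\nmid\beta$ and the reductions of $E$ and $E'$ are
\[
Y^2=X^2(X+4\beta^2)\quad\text{and}\quad Y^2=(X+\beta^2)^2(X-2\beta^2).
\]
Thus $W_p(E)=-1$ and $W_p(E')=-\leg{-3}{p}$.

If $p\mid uv$, then $E$ reduces to $Y^2=X(X+P^2)^2$, so $W_p(E)=-\leg{-1}{p}$. Both coefficients of $E'$ have valuation $8$. In a minimal model their valuations are $4$ and $2$, so the type is $\mathit{IV}$ and $W_p(E')=\leg{-3}{p}$.

Multiplying these signs gives
\[
W(E)W(E')=W_0\,\leg{-3}{|PQ|}\,\mu(uv)\,\leg{3}{uv}.
\]
As $PQ\equiv B^2\equiv1\pmod 3$, the first Jacobi symbol is $\sgn Q$. The second is $1$, because $uv\equiv1\pmod{12}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We may take $c=A/B$ with $(A,B)$ normalized. Consider pairs of positive integers $u\equiv v\equiv1\pmod m$, and measure densities in the squares $[1,N]^2$. Let $\cU$ be the set of pairs for which $uvPQ$ is squarefree. Let $\cU_k$ be the set of those for which it is not divisible by $p^2$ for any prime $p\le k$.

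The set $\cU_k$ is a union of residue classes. Its density is bounded below independently of $k$: the condition at $p\nmid m$ has density $1-O(p^{-2})$ and is satisfied by $(u,v)\equiv(p,1)\pmod{p^2}$. The form $PQ$ has no repeated factor and no irreducible factor of degree greater than $6$. By the theorem of Greaves~\cite{greaves}, its squarefree values on a residue class therefore have density equal to the product of the local densities. The same is true of the factors $u$ and $v$, and a prime dividing two of $u$, $v$, $PQ$ divides both $u$ and $v$. Hence the upper density of $\cU_k\setminus\cU$ tends to $0$ as $k\to\infty$. In particular $\cU$ has positive density.

For fixed $k$, the sum of $\sgn(Q)\mu(u)\mu(v)$ over $\cU_k\cap[1,N]^2$ is $o(N^2)$. Indeed, for each $u$ the sign of $Q$ changes at most once, and $\mu$ has mean zero on every arithmetic progression. Letting $k\to\infty$, we find that $\sgn(Q)\mu(u)\mu(v)$ has mean zero on $\cU$.

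By Proposition~\ref{prop:root}, there are thus infinitely many pairs in $\cU$ with $W(E)W(E')=-1$. These pairs are coprime, and for each of them one of the curves of Lemma~\ref{lem:curves} has root number $-1$. The $2^\infty$-Selmer group of such a curve has odd corank~\cite{monsky}. If the $2$-primary part of its Tate--Shafarevich group is finite, then its rank is odd, and Lemma~\ref{lem:lmvl} applies.
\end{proof}

\section{A criterion for rank one}\label{sec:descent}

In this section $A$ and $B$ are coprime positive integers with $8\mid A$, and $D=AB$. From now on we take $u=1$, so that
\[
P=Bv^4+A,\qquad Q=Bv^4-A.
\]
Let $S$ consist of $2$, the primes $p\equiv1\pmod 4$ dividing $D$, and the primes $p\equiv3\pmod4$ for which $\ord_pD$ is odd. The subgroup $\langle-1,S\rangle$ of $\Q^*/\Q^{*2}$ contains $B$ and $D$. Using the Hilbert symbol, define
\[
G=\{g\in\langle-1,S\rangle \mid (g,-1)_2=1\},\qquad \bar G=G/(G\cap\langle-D\rangle).
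\]
For odd $n$, let $n^*$ be the one of $\pm n$ that is congruent to $1$ modulo $4$. The group $G$ has index $2$ in $\langle -1,S\rangle$ and does not contain $-1$. It is generated by $2$ and the $p^*$ for odd $p\in S$.

\begin{defn}
A prime $\ell$ is \emph{suitable} if $\ell\equiv3\pmod4$ and $\leg{-D}{\ell}=1$. A product $L$ of distinct suitable primes is \emph{separating} for $D$ if the symbols $\leg{\cdot}{\ell}$ with $\ell\mid L$ form a basis for the group of characters of $\bar G$.
\end{defn}

The aim of this section is the following proposition.

\begin{proposition}\label{prop:selmer}
Let $L$ be separating for $D$, and let $v\equiv3\pmod4$ be prime. Suppose that $P/L$ and $Q$ are distinct positive primes not dividing $L$. Then the $2$-Selmer group $\Sel_2E$ has order $8$.
\end{proposition}

Under these hypotheses $P$ and $Q$ are coprime to each other, and hence to $Dv$. We use the descent map
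\[
(X,Y)\mapsto(d_0,d_1,d_2)=(X,\,X+P^2,\,X+Q^2),
\]
with values in triples of square classes having product $1$. Since $P^2-Q^2=4Dv^4$ and $P+Q=2Bv^4$, the rational points $(-P^2,0)$ and $(PQ,PQ(P+Q))$ map to
\[
T=(-1,D,-D)\quad\text{and}\quad T'=(PQ,2BP,2BQ).
\]
We first determine the image $\cI_p$ of $E(\Q_p)$ at each place $p$.

\begin{lemma}\label{lem:local}
Under the hypotheses of Proposition~\ref{prop:selmer}, the following hold.
\begin{enumerate}
\item\label{loc1} If $p\mid P$, then $\cI_p$ consists of all triples $(d,d,1)$. If $p=Q$, then it consists of all triples $(d,1,d)$.
\item\label{loc2} If $p\mid Dv$ or $p=\infty$, then $\cI_p$ is generated by $T$ and the triples $(1,d,d)$ with $(d,-1)_p=1$.
\item\label{loc3} If $p$ is a prime with $p\notin S$ and $p\nmid PQ$, then $\cI_p$ consists of the triples whose entries have even valuation.
\end{enumerate}
\end{lemma}

\begin{proof}
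The order of $\cI_p$ is $4$ for odd $p$, is $8$ for $p=2$, and is $2$ for $p=\infty$. The groups described have these orders, so it is enough to show that they contain $\cI_p$. Every element of $\cI_p$ comes from a point $(X,Y)$ with $Y\ne0$.

Let $p\mid P$. If $\ord_pX>0$, then $X+Q^2$ is a square. Otherwise $(X+P^2)/X$ is a square. In both cases $d_2=1$. The argument for $Q$ is the same, and (\ref{loc1}) follows.

For (\ref{loc2}), we first show that $d_0=\pm1$. This is clear for $p=\infty$. Let $e=3$ if $p=2$, and $e=1$ if $p$ is odd, so that $1+p^e\Z_p$ consists of squares and $\ord_p(P^2-Q^2)\ge2e-1$. If $\ord_p(X+Q^2)\ge e$, then $d_0=-1$. Otherwise $(X+P^2)/(X+Q^2)$ lies in $1+p^e\Z_p$, and so $d_0=1$. After multiplying by $T$ if necessary, we may therefore assume that $X$ is a square. Then $d_1=X+P^2$ is a sum of two squares, as required.

Statement (\ref{loc3}) is standard at primes of good reduction. The other primes in question satisfy $p\equiv3\pmod4$, divide $Dv$, and have $\ord_pD$ even. For these it follows from~(\ref{loc2}).
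\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:selmer}]
The sign of $d_0$ and the parity of $\ord_Qd_0$ define a homomorphism $\Sel_2E\to(\Z/2\Z)^2$. The classes $T$ and $T'$ show that it is surjective, so we must prove that its kernel has order $2$. By Lemma~\ref{lem:local}, an element of the kernel has the form $(b,ab,a)$, where $b$ is a positive divisor of $P$ and $a$ is a positive product of distinct primes in $S$. The condition at $p\in S$ is that, for some $\epsilon\in\{0,1\}$,
\begin{equation}\label{eq:cond}
(-1)^\epsilon b\in\Q_p^{*2}\quad\text{and}\quad \bigl(a(-D)^\epsilon,-1\bigr)_p=1.
\end{equation}

Taking $p=2$ gives $a(-D)^\epsilon\in G$. The conditions at the primes $\ell\mid L$ say that $\leg a\ell=1$, so every character $\leg\cdot\ell$ is trivial on $a(-D)^\epsilon$. Because $L$ is separating, it follows that $a\in\langle-D\rangle$. But $a$ is positive, so $a=1$.

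Every prime $p\mid P$ satisfies $-D\equiv B^2v^4\pmod p$. The Jacobi symbol $\leg\cdot b$ is therefore trivial on $-D$, and defines a character of $\bar G$. We claim that $(b,b,1)$ lies in $\Sel_2E$ if and only if this character is trivial. Only the conditions at $S$ and at $Q$ need to be considered.

For odd $p\in S$, condition \eqref{eq:cond} with $a=1$ is equivalent to $\leg bp=1$. This is clear if $p\equiv1\pmod4$; if $p\equiv3\pmod 4$, then $(-D,-1)_p=-1$ forces $\epsilon=0$. By quadratic reciprocity the condition is $\leg{p^*}b=1$. For $p=2$, condition \eqref{eq:cond} implies $\leg2b=1$. This proves one direction of the claim.

Conversely, suppose that $\leg\cdot b$ is trivial on $G$. Then $b\equiv\pm1\pmod8$. If $b\equiv1$, then \eqref{eq:cond} holds at $2$ with $\epsilon=0$. If $b\equiv-1$, then $\leg{-1}b=-1$, so $G$ is the whole kernel of $\leg\cdot b$ on $\langle-1,S\rangle$. Thus $-D\in G$, and \eqref{eq:cond} holds at $2$ with $\epsilon=1$. Finally, $Q\equiv B\pmod4$ and $Q\equiv2Bv^4\pmod b$, so
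\[
\leg bQ=\leg{Q^*}b=\leg{2B^*}b=1,
\]
because $2B^*\in G$. This is the condition at $Q$, and the claim is proved.

If $L$ has $k$ prime factors, then the positive divisors of $P$ form a group of order $2^{k+1}$ modulo squares. The map $b\mapsto\leg\cdot b$ takes this group onto the character group of $\bar G$, which has order $2^k$. Its kernel has order $2$, as required.
\end{proof}

\begin{corollary}\label{cor:rank}
In the situation of Proposition~\ref{prop:selmer}, the group $E(\Q)$ has rank $1$, and $A/B$ is good.
\end{corollary}

\begin{proof}
Let $r$ be the corank of the $2^\infty$-Selmer group. The Cassels--Tate pairing is alternating and non-degenerate on the quotient of the Tate--Shafarevich group by its maximal divisible subgroup. As $E(\Q)[2]$ has order $4$, it follows that $\dim\Sel_2E=2+r+2j$ for some integer $j\ge0$. So $r=1$. Now apply Theorem~\ref{thm:converse} and Lemmas~\ref{lem:curves} and~\ref{lem:lmvl}.
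\end{proof}

\begin{example}
Let $(A,B)=(8,31)$. Then $G=\langle2,-31\rangle$ contains $-D$, the group $\bar G$ is generated by $2$, and $L=11$ is separating. For $v=3$ we have $P=11\cdot229$ and $Q=2503$, which is prime. So $8/31$ is good.
\end{example}

\section{Lemmas on primes}\label{sec:primes}

To apply Corollary~\ref{cor:rank} we need a small separating integer $L$ and a suitable value of $v$. We write $[N]$ for the set of integers in $[1,N]$, and $\omega(n)$ for the number of distinct prime factors of $n$. The symbols $c_1,c_2,\dotsc$ denote positive constants, and the parameters $N$, $V$, $M$ are always assumed to be large.

\begin{lemma}\label{lem:separating}
Fix $0<\lambda<1/3$. Let $\mathcal D$ be the set of multiples $D$ of $8$ in $[N]$ that have no separating integer $L\le\exp((\log N)^{3\lambda})$. Then
\[
\sum_{D\in\mathcal D}2^{\omega(D)}\ll N\exp\bigl(-\tfrac12(\log N)^\lambda\bigr).
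\]
\end{lemma}

\begin{proof}
Put $K=(\log N)^\lambda$ and $U=\exp(K^2)$. The $D$ with $\omega(D)>K$ contribute at most $2^{-K}\sum_{D\le N}4^{\omega(D)}\ll2^{-K}N(\log N)^3$, which is acceptable. It suffices to show that $\mathcal D$ has $O(NU^{-c_1})$ elements with $\omega(D)\le K$.

For such a $D$, the suitable primes $\ell\le U$ do not span the character group of $\bar G$, since a basis chosen among them would have product at most $U^K$. So there is $g\in G\setminus\langle-D\rangle$ with $\leg g\ell=1$ for all suitable $\ell\le U$. Write $g=-\epsilon d$, where $\epsilon=\pm1$ and $d>1$ is a squarefree divisor of $D$, and put $D=de$. Then no prime $\ell\le U$ with $\ell\equiv3\pmod4$ satisfies both
\begin{equation}\label{eq:de}
\leg d\ell=\epsilon\quad\text{and}\quad\leg e\ell=-\epsilon.
\end{equation}
If $e$ is a square, then $\epsilon=-1$, because $g\ne-D$. Hence each of the two conditions separately holds on some reduced class, modulo $4d$ or $4e$ respectively, that is congruent to $3$ modulo $4$. We count the pairs $(d,e)$ with these properties, for each $\epsilon$. Let $U_0=U^{c_2}$ with $c_2$ small.

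Suppose first that one of $d,e$ is equal to $n\le U_0$. Choose a prime $r\in(U_0,2U_0]$, and apply Linnik's theorem \cite[Theorem~18.1]{ik} to the $r-1$ reduced classes modulo $4nr$ lying over the class just mentioned. If $c_2$ is small enough, this gives $r-1$ primes $\ell\le U$, congruent to $3$ modulo $4$, that satisfy the condition involving $n$. The other factor lies in $[N/n]$ and avoids $(\ell-1)/2$ classes modulo each of them. By the large sieve \cite[Chapter~12]{serre} it takes $O(N/(nU_0))$ values. Summing over $n$ gives $O(N\log N/U_0)$ pairs.

The remaining pairs lie in $O((\log N)^2)$ boxes $[N_1]\times[N_2]$ with $N_1,N_2\ge U_0$ and $N_1N_2\le4N$. By \eqref{eq:de}, they avoid at least $\ell^2/9$ classes modulo each prime $\ell\le U_0^{1/2}$ with $\ell\equiv3\pmod 4$. The two-dimensional large sieve bounds their total number by $O(NU_0^{-1/3})$.
\end{proof}

We now write $P_v=Bv^4+A$ and $Q_v=Bv^4-A$. Given $V$, let $\cV$ be the set of primes $v\equiv3\pmod4$ in $(V,2V]$, and put $z_0=\exp((\log V)^{1/5})$. For any integers $A,B$ and any $L\ge1$, define $\Phi_v=1$ if $L\mid P_v$ and $P_vQ_v/L$ has no prime factor less than $z_0$. Put $\Phi_v=0$ otherwise.

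\begin{lemma}\label{lem:sieve}
Let $(A,B)$ be normalized, and let $L<z_0$ be a product of distinct suitable primes. If $V$ exceeds an absolute constant, then
\[
\sum_{v\in\cV}\Phi_v\ge\frac{V}{L(\log V)^3}.
\]
\end{lemma}

\begin{proof}
Let $\rho(p)$ be the number of nonzero classes $v$ modulo $p$ with $B^2v^8\equiv A^2$. It is zero for $p\mid AB$, and so for $p\le5$. Otherwise it is at most $\gcd(8,p-1)$. Hence
\begin{equation}\label{eq:rho}
\rho(p)\le\min\bigl(8,(p-1)/2\bigr).
\end{equation}
By the fundamental lemma of the sieve \cite[Lemma~6.3]{ik}, there is an absolute constant $s_0$ with the following property. For the densities $\rho(p)/(p-1)$ and any set of primes less than $z_0$, a lower bound sieve of level $z_0^{s_0}$ gives at least half of the expected main term.

For $q\le\exp(\sqrt{\log V})$, the number of primes in $(V,2V]$ that lie in a reduced class $r$ modulo $q$ is
\begin{equation}\label{eq:pnt}
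\frac1{\varphi(q)}\int_V^{2V}\bigl(1-\chi(r)t^{\sigma-1}\bigr)\frac{dt}{\log t}+O\bigl(V\exp(-c_3\sqrt{\log V})\bigr);
\end{equation}
see \cite[Chapter~20]{davenport}. Here $\chi$ is a possible exceptional real primitive character, with zero $\sigma$ and conductor $q_1$. The term involving it is present only if $q_1\mid q$, and $q_1$ tends to infinity with $V$. If $\chi$ exists and $q_1\le z_0^{s_0+3}$, we say that we are in the exceptional case, and put $m=\lcm(4L^2,q_1)$. Otherwise put $m=4L^2$; then the term involving $\chi$ is absent for all moduli $md$ with $d\le z_0^{s_0}$.

Consider the reduced classes $r$ modulo $m$ such that $r\equiv3\pmod4$, $L\mid P_r$, and $P_rQ_r/L$ is coprime to $m$. For $\ell\mid L$, the square $-A/B$ is a fourth power modulo $\ell$. So $P_r$ has exactly two roots modulo $\ell$; they are simple, and they are not roots of $Q_r$. The proportion of such classes among all reduced classes is therefore
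\[
\frac12\prod_{\ell\mid L}\frac2\ell\prod_{p\mid m,\ p\nmid L}\Bigl(1-\frac{\rho(p)}{p-1}\Bigr).
\]
In the exceptional case we keep only those with $\chi(r)=-1$. At least a third of them remain. Indeed, $q_1$ is squarefree apart from a divisor of $8$, so it has a prime factor $p>100$. At least a third of the permitted residues at $p$ have each quadratic character: this follows from \eqref{eq:rho} if $p\nmid L$, and from the symmetry $r\mapsto-r$ if $p\mid L$.

For each class that we have kept, sift the primes in it by the $p<z_0$ not dividing $m$. The integral in \eqref{eq:pnt} is the same for all the progressions that occur, and it is at least $V/\log2V$. The error terms total $z_0^{O(1)}V\exp(-c_3\sqrt{\log V})$, which is negligible. As $m$ has $O(1)$ prime factors exceeding $z_0$, summing over $r$ gives
\[
\sum_{v\in\cV}\Phi_v\gg\frac{V}{L\log V}(\log z_0)^{-8}=\frac V{L(\log V)^{13/5}}. \qedhere
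\]
\end{proof}

Let $\Lambda$ be the von Mangoldt function, and let $\|\cdot\|_{U^s[M]}$ be the normalized Gowers norm on $[M]$, as in~\cite{tt}. Put $z_1=\exp((\log M)^{1/10})$. Define $\Lambda_1(n)=\prod_{p<z_1}(1-1/p)^{-1}$ if $n$ has no prime factor less than $z_1$, and $\Lambda_1(n)=0$ otherwise.

\begin{lemma}\label{lem:model}
For each $s\ge2$ there is $\gamma\in(0,1/10)$ with the following property. Put $\delta=\exp(-(\log M)^\gamma)$. There is a function $\Lambda^\sharp$ on $[M]$ such that $0\le\Lambda^\sharp\ll\log M$,
\[
\|\Lambda-\Lambda^\sharp\|_{U^s[M]}\ll\delta,\qquad\text{and}\qquad\Lambda^\sharp(n)\ge\delta^{o(1)}\Lambda_1(n)\quad(2\le n\le M).
\]
\end{lemma}

\begin{proof}
If there is a Siegel zero $\sigma$ of level $z_1$ in the sense of~\cite{tt}, with character $\chi$ of conductor $q$, put $\tilde\Lambda(n)=\Lambda_1(n)(1-\chi(n)n^{\sigma-1})$. Otherwise put $\tilde\Lambda=\Lambda_1$. Leng \cite[Theorem~6]{leng} proves that $\|\Lambda-\tilde\Lambda\|_{U^s[M]}\ll\delta$ for some $\gamma>0$. Tao and Ter\"av\"ainen \cite[Theorem~2.5]{tt} prove that $\|\tilde\Lambda-\Lambda_1\|_{U^s[M]}\ll q^{-c_4}$ when the zero exists.

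If there is no such zero, or if $q^{-c_4}\le\delta$, take $\Lambda^\sharp=\Lambda_1$. Otherwise take $\Lambda^\sharp=\tilde\Lambda$. In that case Siegel's theorem gives, for $n\ge2$ and every $\varepsilon>0$,
\[
1-n^{\sigma-1}\gg1-\sigma\gg_\varepsilon q^{-\varepsilon}\ge\delta^{\varepsilon/c_4}. \qedhere
\]
\end{proof}

We shall use two known inequalities. The first is the case of \cite[Proposition~3.1]{mtw} in which the polynomials are $v^4$ and $-v^4$. The second is the usual generalized von Neumann theorem \cite[Theorem~2.3]{gw}, for a system of complexity at most $4$.

\begin{lemma}\label{lem:gvn}
There are absolute constants $s\ge5$ and $c_5>0$ such that the following hold.
\begin{enumerate}
\item\label{gvn1} Let $V^4\le M\le 32V^4$. If $f_0,f_1,f_2$ are supported on $[M]$, and these functions and $h$ are bounded in absolute value by $1$, then for $i=1,2$ we have
\[
\sum_{n}\sum_{v\in[2V]}h(v)f_0(n)f_1(v^4+n)f_2(v^4-n)\ll MV\bigl(V^{-1}+\|f_i\|_{U^s[M]}\bigr)^{c_5}.
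\]
\item\label{gvn2} Let $q$ be prime, and let $\psi_1,\dotsc,\psi_6$ be pairwise independent linear forms on $(\Z/q\Z)^2$. If $f_1,\dotsc,f_6$ are functions on $\Z/q\Z$ bounded in absolute value by $1$, then the mean of $\prod_i f_i\circ\psi_i$ has absolute value at most $\min_i\|f_i\|_{U^s(\Z/q\Z)}$.
\end{enumerate}
\end{lemma}

\section{Density for almost all surfaces}\label{sec:almost}

Fix $s$ as in Lemma~\ref{lem:gvn}, take $\gamma$ as in Lemma~\ref{lem:model}, and put $\theta=\gamma/11$. Let $\cE_L$ be the set of normalized pairs $(A,B)$ such that $L$ is separating for $AB$, but no $v$ satisfies the hypotheses of Proposition~\ref{prop:selmer}.

\begin{proposition}\label{prop:count}
Uniformly for $L\le\exp((\log N)^\theta)$, the following hold.
\begin{enumerate}
\item There are $O\bigl(N\exp(-(\log N)^{2\theta})\bigr)$ pairs $(A,1)\in\cE_L$ with $A\le N$.
\item There are $O\bigl(N^2\exp(-(\log N)^{2\theta})\bigr)$ pairs $(A,B)\in\cE_L$ with $A,B\le N$.
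\end{enumerate}
\end{proposition}

\begin{proof}
We treat the two statements together, referring to them as the cases $k=1$ and $k=2$. Let $\cE$ be the set to be counted. Put
\[
\begin{aligned}
V&=(2N)^{1/4}, & M&=33N &&\text{if }k=1;\\
V&=\exp\bigl(\tfrac1{20}(\log N)^\gamma\bigr),\quad & M&=17NV^4 \quad&&\text{if }k=2.
\end{aligned}
\]
These determine $\cV$, $z_0$, $z_1$, $\delta$ and $\Lambda^\sharp$. In both cases $L<z_0$. If $k=2$, then $\delta=V^{-20+o(1)}$, and we remove from $\cE$ the $O(N^2/V)$ pairs with $B\le N/V$. We then have $N<Q_v<P_v\le M$ for all $(A,B)\in\cE$ and $v\in\cV$.

All functions below are restricted to $[M]$ and extended by zero. Define
\[
\Sigma(f,g)=\sum_{(A,B)\in\cE}\ \sum_{v\in\cV}f(P_v)g(Q_v).
\]
Write $f_L(n)=f(n/L)$ if $n\in[M]$ is divisible by $L$, and $f_L(n)=0$ otherwise. We will bound $\Sigma(\Lambda^\sharp_L,\Lambda^\sharp)$ from above and from below.

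\emph{The upper bound.} We claim that
\begin{equation}\label{eq:upper}
\Sigma(\Lambda^\sharp_L,\Lambda^\sharp)\ll N^kV\delta^{c_6}.
\end{equation}
With $\Lambda^\flat=\Lambda-\Lambda^\sharp$, we have
\[
\Sigma(\Lambda^\sharp_L,\Lambda^\sharp)=\Sigma(\Lambda_L,\Lambda)-\Sigma(\Lambda^\flat_L,\Lambda)-\Sigma(\Lambda^\sharp_L,\Lambda^\flat).
\]
Both $P_v/L$ and $Q_v$ exceed $L$. By the definition of $\cE_L$, a term of $\Sigma(\Lambda_L,\Lambda)$ is therefore zero unless these two numbers are equal or one of them is a proper power of a prime. For given $B$ and $v$, this leaves $O(M^{1/2})$ values of $A$. Hence $\Sigma(\Lambda_L,\Lambda)\ll N^{k-1/3}V$.

The unnormalized Gowers norm on $\Z$ is unchanged by dilation and by multiplication by an additive character. Moreover, the Fourier transform of the indicator function of $[M/L]$ has $L^1$-norm $O(\log M)$. It follows that $\|\Lambda^\flat_L\|_{U^s[M]}\ll\delta\log M$. So each of the other two sums is $O((\log M)^2)$ times a sum $\Sigma(f,g)$, in which $f$ and $g$ are real and bounded by $1$, and one of them has $U^s[M]$-norm $O(\delta)$.

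If $k=1$, then Lemma~\ref{lem:gvn}(\ref{gvn1}), applied with $f_0$ and $h$ the indicator functions of $\cE$ and $\cV$, gives \eqref{eq:upper}. If $k=2$, then the Cauchy--Schwarz inequality gives
\[
\Sigma(f,g)^2\le N^2\sum_{v,v'\in\cV}\ \sum_{A,B\in[N]}f(P_v)g(Q_v)f(P_{v'})g(Q_{v'}).
\]
For $v\ne v'$, the six forms $A,B,P_v,Q_v,P_{v'},Q_{v'}$ are pairwise independent modulo a prime $q\in[4M,8M]$. On $[N]^2$ they take values in $[-M,M]$, so we may compute the inner sum modulo $q$, attaching the indicator function of $[N]$ to the first two forms. By Lemma~\ref{lem:gvn}(\ref{gvn2}), it is $O(M^2\delta)=O(N^2/V)$. The terms with $v=v'$ contribute at most $N^4V$. Thus $\Sigma(f,g)\ll N^2V^{1/2}$, and \eqref{eq:upper} follows in this case too.

\emph{The lower bound.} Put
\[
R(A,B)=\sum_{v\in\cV,\ L\mid P_v}\Lambda_1(P_v/L)\Lambda_1(Q_v).
\]
Lemma~\ref{lem:model} gives $\Sigma(\Lambda^\sharp_L,\Lambda^\sharp)\ge\delta^{o(1)}\sum_{\cE}R(A,B)$. By \eqref{eq:upper}, the number of pairs in $\cE$ satisfying
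\begin{equation}\label{eq:typical}
R(A,B)\ge\frac V{2L(\log V)^3}
\end{equation}
is therefore $O(N^kL\delta^{c_6/2})$, which is acceptable. If $k=1$, then $z_1\le z_0$, so $R(A,B)\ge\sum_v\Phi_v$. By Lemma~\ref{lem:sieve} every pair in $\cE$ satisfies \eqref{eq:typical}, and the first statement is proved.

Now let $k=2$, so that $z_0<z_1$. Put $\Psi_v=\prod_{z_0\le p<z_1}(1-1/p)^{-2}$ if no prime in $[z_0,z_1)$ divides $P_vQ_v$, and $\Psi_v=0$ otherwise. Then $R(A,B)\ge\sum_v\Phi_v\Psi_v$. We claim that
\begin{equation}\label{eq:variance}
\sum_{A,B\in[N]}\Bigl(\sum_{v\in\cV}\Phi_v(\Psi_v-1)\Bigr)^2\ll\frac{N^2V^2\log V}{z_0}.
\end{equation}
Expand the square. The diagonal terms contribute $O(N^2V\log N)$. For $v\ne v'$ and $i,j\in\{0,1\}$, consider
\[
\sum_{A,B\in[N]}\Phi_v\Phi_{v'}\Psi_v^i\Psi_{v'}^j.
\]
Up to its normalizing factor, this sum counts the points that satisfy a condition modulo $6L^2$ and avoid at most four lines through the origin modulo each other prime $p<z_1$. By the fundamental lemma with level $N^{1/4}$, it equals $N^2$ times the product of the local factors, with an error $O(N^2\exp(-\sqrt{\log N}))$.

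The factors with $p<z_0$ do not depend on $i$ and $j$, and their product is at most $1$. The factor at a prime $p\ge z_0$ is $1+O(p^{-2})$ if the four lines are distinct. Otherwise it is $1+O(p^{-1})$, and $p$ is one of the $O(\log V)$ primes dividing $vv'(v^8-v'^8)$. So the product over $p\ge z_0$ is $1+O(\log V/z_0)$. Taking the alternating sum over $i$ and $j$ proves \eqref{eq:variance}.

If a pair in $\cE$ fails \eqref{eq:typical}, then by Lemma~\ref{lem:sieve} the inner sum in \eqref{eq:variance} has absolute value at least $V/(2L(\log V)^3)$. There are therefore $O(N^2L^2(\log V)^7/z_0)$ such pairs. This is acceptable, because $\log z_0\gg(\log N)^{\gamma/5}$ and $2\theta<\gamma/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
It suffices to consider $c>0$. Put $\lambda=\theta/4$. If $(A,B)$ is normalized and $A/B$ is not good, then by Corollary~\ref{cor:rank} the pair lies in $\cE_L$ for every $L$ that is separating for $AB$.

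Apply Lemma~\ref{lem:separating}, and sum the bounds of Proposition~\ref{prop:count} over all $L\le\exp((\log N)^\theta)$. We find that the number of normalized pairs $(A,1)$ with $A\le N$ and $A$ not good is $O(N\exp(-\frac12(\log N)^\lambda))$. Taking $A=30^4c$ proves the first statement, for any $\eta<\lambda$.

An integer $D$ has $2^{\omega(D)}$ factorizations into two coprime factors. So the same argument, with $N^2$ in place of $N$ in Lemma~\ref{lem:separating}, shows that the number of normalized pairs in $[N]^2$ with $A/B$ not good is
\begin{equation}\label{eq:pairs}
O\bigl(N^2\exp(-\tfrac12(\log N)^\lambda)\bigr).
\end{equation}
Let $c=a/b$ with $a,b\in[H]$ coprime, and let $b_0$ be the largest divisor of $b$ composed of the primes $2,3,5$. Put $J=\exp(\frac1{20}(\log H)^\lambda)$. There are $O(H^2J^{-1/2})$ fractions with $b_0>J$. For the others, the pair
\[
(A,B)=(30^4b_0^3a,\ b/b_0)
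\]
is normalized, satisfies $A/B=(30b_0)^4c$, and lies in $[N]^2$ with $N=30^4J^3H$. Each pair arises from at most $J$ fractions. By \eqref{eq:pairs}, the number of these fractions that are not good is $O(J\cdot J^6H^2\cdot J^{-10})$. This proves the second statement, again for any $\eta<\lambda$.
\end{proof}

\begin{remark}
Schinzel's hypothesis gives another route to individual values of $c$. Let $(A,B)$ be normalized, with $D$ not a square. A separating integer $L$ exists by Dirichlet's theorem. Restrict $v$ to one of the classes modulo $4L^2$ used in the proof of Lemma~\ref{lem:sieve}. Then $v$, $P_v/L$ and $Q_v$ are irreducible polynomials, and by \eqref{eq:rho} their product has no fixed prime divisor. By Corollary~\ref{cor:rank}, Schinzel's hypothesis thus implies that $c$ is good whenever $|c|$ is not a square. For such $c$, a counterexample to Conjecture~\ref{conj} would contradict both Schinzel's hypothesis and, by Theorem~\ref{thm:all}, the finiteness of Tate--Shafarevich groups.
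\end{remark}

\end{document}
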